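# Refined 3D index and unknotting tunnels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a topological description of the hard-edge refinements of the 3D index introduced by Gang, Jeong, Kim and Lee. Consider an ideal triangulation with convergent index and no two isotopic edges, for example one with a strict angle structure. We prove that each refinement is a weight of total sum zero on the edges that are unknotting tunnels. The refinement spaces of all such triangulations therefore embed in one vector space, which depends only on the manifold and is finite dimensional in the hyperbolic case. This proves the finiteness part of their conjecture for these triangulations. If a closed or cusped manifold has Heegaard genus at least three, or a splitting of distance at least five, then no such triangulation in any of its surgery presentations has a hard edge. We also determine the maximal number of refinements over such triangulations for all hyperbolic once-punctured torus bundles, and obtain the values predicted for torus knots as upper bounds.

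## 1 Introduction

The 3D–3D correspondence translates properties of supersymmetric field theories into properties of 3-manifolds. One of its most concrete products is the 3D index [1], the superconformal index of the theory $T[M]$ of [2, 3]. The index of an ideal triangulation converges exactly when the triangulation is 1-efficient [4], and it can be written as a sum over normal surfaces [5]. Its behavior under Dehn filling was proposed in [3] and proved, for suitable triangulations, in [6].

The theory $T[M]$ sometimes has more flavor symmetry than its M5-brane origin suggests [3]. Gang, Jeong, Kim and Lee [7] used this symmetry to define a refined 3D index. Their input is a surgery presentation $\mathcal D$ of $M$ on a cusped manifold $N$, an ideal triangulation $\mathcal T$ of $N$, and a choice $\vec\gamma$ of boundary cycles. Refinements come from the hard internal edges of $\mathcal T$ and from non-integral filling slopes. Those that act on the index form a vector space $\mathfrak F^{\rm ref}_{\rm IR}[M;(\mathcal D,\mathcal T,\vec\gamma)]$. Their main conjecture has two parts:

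- (i) for fixed $M$, the dimension of this space has a finite maximum $r_{\rm ref}[M]$ over all choices with convergent index;
- (ii) the refined index of every choice is a specialization of the refined index of one maximizing choice.

They check the conjecture in examples. They also prove that a $2\to3$ move does not increase the number $\sharp_H$ of hard edges and preserves the index on the surviving refinements. This gives no upper bound, since a $3\to2$ move can create refinements. The topological meaning of the refinement is left open in [7].

In this work we identify that meaning and derive a bound from it. Call a triangulation *reduced* if no two of its edges are isotopic. Every triangulation with a strict angle structure is reduced and 1-efficient, and this includes every geometric triangulation. For reduced 1-efficient $\mathcal T$ we prove that refinements are carried by the edges that are unknotting tunnels. If $\tau(N)$ is the number of tunnels up to isotopy, then

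$$
\sharp_H(\mathcal T)\;\le\;\max\{\tau(N)-1,\,0\}. \tag{1.1}
$$

**Why tunnels?**

1. **Finiteness.** The right side of (1.1) is independent of $\mathcal T$, and it is finite when $N$ is hyperbolic. Hence (i) holds over the reduced triangulations of any cusped hyperbolic manifold (Corollary 3.4).
2. **Vanishing.** A hard edge in a reduced triangulation forces $M$ to have a genus two Heegaard splitting of distance at most four. This holds for every surgery presentation, with any number of filled cusps (Theorem 3.5).
3. **Explicit values.** The bound is attained by the figure-eight knot complement and its sister, and it is zero for all other hyperbolic once-punctured torus bundles. For torus knots it equals the value $0$, $1$ or $2$ predicted in [7] on physical grounds.

We do not prove the whole conjecture. Part (ii) remains open, and we do not determine the refinements that come from non-integral slopes. For non-reduced triangulations our bound has an extra term.

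The proof uses the frontiers of subcomplexes as normal surfaces, an idea from the barrier technique of Jaco and Rubinstein [8]. The sets of edges that we call closed correspond to simple subpolyhedra of the dual spine [9]. The notion of easy and hard edges is from [2], and the dictionary between edge equations and normal surfaces is that of [5]. The new step is to show that these frontiers give a unitriangular system of easy edges, which eliminates every edge that is not a tunnel.

Section 2 recalls the definitions and rewrites refinements as edge weights. Section 3 contains the main theorem and its consequences. Section 4 gives examples and Section 5 lists open problems. Appendix A proves a standard fact about compression bodies.

## 2 3-Manifolds and Internal Edges

### 2.1 Ideal triangulations

Let $N$ be a compact, connected, oriented 3-manifold whose boundary is a non-empty union of tori. Let $\mathcal T$ be an ideal triangulation with $r$ tetrahedra $\Delta_a$. Since $\chi(N)=0$, its set of edges $\mathcal E$ also has $r$ elements. We view edges as properly embedded arcs, and an isotopy of arcs may move the endpoints in $\partial N$. Put

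$$
p(\mathcal T):=r-\#\{\text{isotopy classes of edges of }\mathcal T\},
$$

so that $\mathcal T$ is reduced exactly when $p(\mathcal T)=0$.

The triangulation is *1-efficient* if every closed connected embedded normal surface with $\chi\ge0$ is a vertex-linking torus. This is the condition for the 3D index of $\mathcal T$ to converge [4, Theorem 1.2], and we assume it throughout.

A triangulation with a strict angle structure is 1-efficient [10, Theorem 2.1]. No two of its edges are homotopic [11], so it is also reduced. Every hyperbolic link complement in $S^3$ has such a triangulation [12].

### 2.2 Refinements as edge weights

The three pairs of opposite edges of $\Delta_a$ carry parameters $Z_a,Z_a',Z_a''$, subject to

$$
\Theta_a:=Z_a+Z_a'+Z_a''=\pi\mathbf i .
$$

Let $C_e$ be the sum of the parameters around the edge $e$. Put $c_e:=C_e-2\pi\mathbf i$, and let $V$ be the real span of the $c_e$. Each parameter occurs twice in $\sum_e C_e$, so

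$$
\sum_{e\in\mathcal E}c_e=0. \tag{2.1}
$$

An *easy internal edge* is an expression $D=\sum_a(f_aZ_a+g_aZ_a'+h_aZ_a'')$ with non-negative integer coefficients such that

- for each $a$, at most one of $f_a,g_a,h_a$ is non-zero;
- $D-2\pi\mathbf i$ is a linear combination of the $c_e$.

The definition in [7] also requires certain Poisson brackets to vanish. This is automatic by the Neumann–Zagier relations [13].

In [7] a maximal independent set of easy edges is completed to a basis of $V$ by $\sharp_H$ hard edges. The space $\mathfrak F^{\rm hard}$ is spanned by the coordinate functionals of the hard edges. In basis-free form,

$$
\mathfrak F^{\rm hard}[N;\mathcal T]=\{\mathbf v\in V^*\;:\;\mathbf v(D-2\pi\mathbf i)=0\text{ for every easy internal edge }D\}. \tag{2.2}
$$

A vector $\mathbf v$ is determined by its *edge weights* $x_e:=\mathbf v(c_e)$, which sum to zero by (2.1).

The refined index $\mathcal I^b_{N;\rm ref}(\mathbf v)$ is the normal surface sum for the boundary class $b$, with one extra factor. If $S_b$ is a reference class, the term of $S_b+\sum_e k_eC_e$ is multiplied by $\eta^{2\sum_e k_ex_e}$.

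Now let $M$ be obtained by filling $d\ge0$ cusps of $N$. The space of refinements is

$$
\mathfrak F^{\rm ref}=\mathfrak F^{\rm dehn}\oplus\mathfrak F^{\rm hard}_{\rm d},
\qquad
\mathfrak F^{\rm hard}_{\rm d}\subset\mathfrak F^{\rm hard}[N;\mathcal T],
$$

with equality in the inclusion when $d=0$. The dimension of $\mathfrak F^{\rm dehn}$ is at most the number $d'$ of slopes that are non-integral with respect to $\vec\gamma$.

A vector $\mathbf v$ *decouples* if $\mathcal I^b_{M;\rm ref}(\mathbf v)=\eta^{f(b)}\mathcal I^b_{M;\rm ref}(\mathbf 0)$ for some linear function $f$. The space $\mathfrak F^{\rm ref}_{\rm IR}$ is the quotient of $\mathfrak F^{\rm ref}$ by the span of the decoupled vectors. Therefore

$$
\dim\mathfrak F^{\rm ref}_{\rm IR}\le\dim\mathfrak F^{\rm ref}\le\sharp_H+d'. \tag{2.3}
$$

### 2.3 Tunnels

For a properly embedded arc $e\subset N$, let $U(e)$ be a regular neighborhood of the union of $e$ and the one or two boundary tori that it meets. This is a compression body whose frontier $\Sigma_e$ has genus two. We call $e$ a *core* of $U(e)$.

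The arc $e$ is a *tunnel* if $\Sigma_e$ is a Heegaard surface, that is, if the other side of $\Sigma_e$ is a compression body or a handlebody. When $N$ has one cusp, this is the usual notion of an unknotting tunnel.

Let $\mathrm{Tun}(N)$ be the set of isotopy classes of tunnels, and let $\tau(N)$ be its cardinality. Define

$$
\mathfrak F^{\rm tun}[N]:=\Big\{y:\mathrm{Tun}(N)\to\mathbb R\ \text{ finitely supported}\;:\;\sum_t y(t)=0\Big\}.
$$

This space depends only on $N$, and its dimension is $\max\{\tau(N)-1,0\}$.

**Lemma 2.1 (Uniqueness of the core).** *Let $U$ be a compression body with $\partial_+U$ of genus two and $\partial_-U$ equal to one or two tori. Then any two cores of $U$ are isotopic.*

This is well known, and we include a proof in Appendix A. It shows that a genus two Heegaard surface determines at most two tunnels, one on each side.

## 3 Refinements from Unknotting Tunnels

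### 3.1 Closed sets of edges

A set $K\subset\mathcal E$ is *closed* if no face of $\mathcal T$ has exactly two of its three sides in $K$. Sides are counted with multiplicity.

Fix a non-empty closed set $K$. In each tetrahedron, join two vertices when the edge between them belongs to $K$. Closedness makes this relation transitive, so it partitions the four vertices. There are five types of partition. The middle column below is given up to the order of $Z_a,Z_a',Z_a''$.

| Type | Coefficients of $\sum_{e\in K}C_e$ | Faces with all sides in $K$ |
|---|---|---|
| $1+1+1+1$ | $(0,0,0)$ | $0$ |
| $2+1+1$ | $(1,0,0)$ | $0$ |
| $2+2$ | $(2,0,0)$ | $0$ |
| $3+1$ | $(1,1,1)$ | $1$ |
| $4$ | $(2,2,2)$ | $4$ |

Define

$$
D_K:=\sum_{e\in K}C_e-\sum_{\Delta_a\text{ of type }3+1}\Theta_a-2\sum_{\Delta_a\text{ of type }4}\Theta_a . \tag{3.1}
$$

By the table, $D_K$ has non-negative integer coefficients, and at most one is non-zero in each tetrahedron.

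The triangulation builds $N$ from a collar of $\partial N$ by attaching a 1-handle for each edge, a 2-handle for each face and a 3-handle for each tetrahedron. Let $U(K)$ be the union of

- the collars of the boundary tori met by edges of $K$;
- the handles of those edges, faces and tetrahedra all of whose edges lie in $K$.

Let $F(K)$ be the frontier of $U(K)$ in $N$.

**Lemma 3.1 (Easy edges from closed sets).** *The surface $F(K)$ is a closed embedded normal surface, possibly empty, whose quadrilateral coordinates are the coefficients of $D_K$. Moreover,*

$$
D_K=\sum_{e\in K}c_e-\pi\mathbf i\,\chi(F(K)). \tag{3.2}
$$

*In particular, if $\chi(F(K))=-2$, then $D_K$ is an easy internal edge and $D_K-2\pi\mathbf i=\sum_{e\in K}c_e$.*

*Proof.* Inside one tetrahedron, $U(K)$ is a neighborhood of the simplices spanned by the blocks of the partition. A singleton block is omitted if its cusp is not met by $K$. A block of size one or three contributes a normal triangle to the frontier. A block of size two contributes the quadrilateral facing that edge, and a block of size four contributes nothing. This proves the first statement.

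Let $t_3$ and $t_4$ be the numbers of tetrahedra of types $3+1$ and $4$. The number of faces with all sides in $K$ is $(t_3+4t_4)/2$. Counting handles gives

$$
\chi(U(K))=-|K|+\tfrac12(t_3+4t_4)-t_4=-|K|+\tfrac12t_3+t_4 .
$$

The boundary of $U(K)$ consists of $F(K)$ and some tori, so $\chi(F(K))=-2|K|+t_3+2t_4$. On the other hand, (3.1) gives

$$
D_K=\sum_{e\in K}c_e+\pi\mathbf i\,(2|K|-t_3-2t_4).
$$

Together these prove (3.2). $\square$

### 3.2 Tame and full edges

For $e\in\mathcal E$, let $K(e)$ be the smallest closed set containing $e$. It is obtained from $\{e\}$ by repeatedly adding the third side of a face that has exactly two sides in the current set.

We call $e$ *full* if every tetrahedron has a face with all three sides in $K(e)$. Otherwise we call $e$ *tame*. If $e'\in K(e)$, then $K(e')\subset K(e)$. Consequently,

$$
e\text{ tame and }e'\in K(e)\quad\Longrightarrow\quad e'\text{ tame}. \tag{3.3}
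$$

**Lemma 3.2 (Dichotomy).** *Let $\mathcal T$ be 1-efficient, let $e\in\mathcal E$, and put $K=K(e)$.*

*(a) If $e$ is tame, then $D_K$ is an easy internal edge, and $U(K)$ is a compression body with core $e$.*

*(b) If $e$ is full, then $e$ is a tunnel.*

*Proof.* *Step 1: The region between $\Sigma_e$ and $F(K)$ is a compression body.*

Start from $U(e)$ and follow the construction of $K$. Each step adds a new edge together with a face in which that edge occurs exactly once. Every vertex of the face is an endpoint of one of its two old sides, so no new boundary torus is met. The 2-handle of the face runs once over the 1-handle of the new edge, and the two handles cancel. When all edges of $K$ have been added, we therefore have a submanifold isotopic to $U(e)$.

The rest of $U(K)$ consists of 2-handles and 3-handles. Take $U(e)$ slightly smaller, so that $\Sigma_e$ lies in the interior of $U(K)$, and put $W=\overline{U(K)\setminus U(e)}$. Then $W$ is obtained from $\Sigma_e\times I$ by attaching 2-handles and 3-handles on one side.

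By Lemma 3.1 and 1-efficiency, $F(K)$ has no sphere component. Thus $W$ is a compression body with $\partial_+W=\Sigma_e$ and $\partial_-W=F(K)$. Since $\Sigma_e$ has genus two, exactly one of the following holds.

- (A) All attaching curves are inessential. Then $W$ is a product and $F(K)$ has genus two.
- (B) Some attaching curve is essential. Then $F(K)$ consists of at most two tori.

*Step 2: Case (B) occurs exactly when $e$ is full.*

If $e$ is full, every tetrahedron has type $3+1$ or $4$. Then $F(K)$ has no quadrilaterals, so it is a union of vertex links, and (B) holds.

Conversely, in case (B), 1-efficiency shows that $F(K)$ is a union of vertex links. So no tetrahedron has type $2+1+1$ or $2+2$. A tetrahedron of type $3+1$ or $4$ has an edge of $K$ in each of its faces, so none of its neighbors has type $1+1+1+1$. A tetrahedron containing $e$ does not have that type either. Since $N$ is connected, every tetrahedron has type $3+1$ or $4$, and $e$ is full.

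*Step 3: Conclusion.*

If $e$ is tame, then (A) holds. So $U(K)$ is $U(e)$ with a collar added, and $D_K$ is easy by Lemma 3.1.

If $e$ is full, each component of $F(K)$ is a vertex link. It cuts off a collar of a boundary torus, and this collar contains no complete edge. The connected manifold $U(K)$ contains $e$, so it lies on the other side. Hence the complement of $U(K)$ is a union of boundary collars, possibly empty.

The complement of $U(e)$ is therefore $W$ with collars added along $\partial_-W$. It is a compression body or a handlebody, so $e$ is a tunnel. $\square$

### 3.3 The main theorem

Let $\sharp_{\rm full}$ be the number of full edges of $\mathcal T$.

**Theorem 3.3 (Refinements are tunnel weights).** *Let $\mathcal T$ be a 1-efficient ideal triangulation of $N$, and let $\mathbf v\in\mathfrak F^{\rm hard}[N;\mathcal T]$ have edge weights $x_e$.*

*(a) If $t$ is an isotopy class of arcs that are not tunnels, then $\sum_{e\in t}x_e=0$. The formula $\Pi_{\mathcal T}(\mathbf v)(t)=\sum_{e\in t}x_e$ defines a linear map*

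$$
\Pi_{\mathcal T}:\mathfrak F^{\rm hard}[N;\mathcal T]\longrightarrow\mathfrak F^{\rm tun}[N]
$$

*whose kernel has dimension at most $p(\mathcal T)$. Thus*

$$
\sharp_H\le\max\{\tau(N)-1,0\}+p(\mathcal T).
$$

*(b) Suppose that $\mathcal T$ is reduced. For every tame edge $e$, the vector $c_e$ is an integer combination of vectors $D-2\pi\mathbf i$ with $D$ easy, and so $x_e=0$. The map $\Pi_{\mathcal T}$ is injective, and*

$$
\sharp_H\le\max\{\sharp_{\rm full}-1,0\}\le\max\{\tau(N)-1,0\}. \tag{3.4}
$$

*Proof.* For a tame edge $e$, put

$$
[e]:=\{e'\in\mathcal E: K(e')=K(e)\},
\qquad
c_{[e]}:=\sum_{e'\in[e]}c_{e'} .
$$

By (3.3), these classes partition the set of tame edges. Let $L\subset V$ be the subgroup generated by the vectors $D-2\pi\mathbf i$ with $D$ easy.

*Step 1: Each $c_{[e]}$ lies in $L$.*

We use induction on $|K(e)|$. If $e'\in K(e)$, then $[e']\subset K(e')\subset K(e)$. So $K(e)$ is a disjoint union of classes of tame edges. By Lemmas 3.1 and 3.2(a),

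$$
c_{[e]}=\big(D_{K(e)}-2\pi\mathbf i\big)-\sum_{\substack{[e']\subset K(e)\\ [e']\ne[e]}}c_{[e']} ,
$$

and the first term on the right lies in $L$. Every class in the sum has $K(e')\subsetneq K(e)$, so its term lies in $L$ by induction. When $|K(e)|$ is minimal, the sum is empty.

By (2.2), it follows that

$$
\sum_{e'\in[e]}x_{e'}=0\qquad\text{for every tame }e. \tag{3.5}
$$

*Step 2: The edges of one class are isotopic.*

Let $e'\in[e]$. By Lemma 3.2(a), both $e$ and $e'$ are cores of the compression body $U(K(e))=U(K(e'))$. They are isotopic by Lemma 2.1.

*Step 3: Proof of (a).*

Suppose that $t$ is not the class of a tunnel. By Lemma 3.2(b), all edges in $t$ are tame. By Step 2 they form a union of classes $[e]$, so (3.5) gives $\sum_{e\in t}x_e=0$.

Together with (2.1), this shows that the values of $\Pi_{\mathcal T}(\mathbf v)$ on $\mathrm{Tun}(N)$ sum to zero. A vector in the kernel has total weight zero on every isotopy class of edges. The functions on $\mathcal E$ with this property form a space of dimension $p(\mathcal T)$.

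*Step 4: Proof of (b).*

If $\mathcal T$ is reduced, Step 2 gives $[e]=\{e\}$ for every tame $e$. Then $c_e\in L$ by Step 1, and $x_e=0$. So the weights are supported on the full edges and sum to zero. The full edges are pairwise non-isotopic tunnels, which proves (3.4). Injectivity follows from (a). $\square$

For a reduced triangulation, the refinement factor in the index is therefore

$$
\prod_{e\text{ full}}\eta^{2x_ek_e}.
$$

The bound (3.4) is easy to apply. Full edges are read off from the faces of $\mathcal T$, with no enumeration of normal surfaces.

The maps $\Pi_{\mathcal T}$ are compatible with the Pachner moves studied in [7]. Let $\mathcal T\to\widetilde{\mathcal T}$ be a $2\to3$ move between 1-efficient triangulations. The new edge is easy, so its weight is zero. The embedding $\iota$ of [7] keeps the weights of the old edges. Hence $\Pi_{\widetilde{\mathcal T}}=\Pi_{\mathcal T}\circ\iota$.

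### 3.4 The number of refinements

Suppose that $N$ has a reduced 1-efficient triangulation. Let $r_{\rm red}[N]$ be the supremum of $\dim\mathfrak F^{\rm ref}_{\rm IR}$ over all such triangulations, with no cusp filled.

**Corollary 3.4 (Finiteness).** *If $N$ is hyperbolic, then*

$$
r_{\rm red}[N]\le\max\{\tau(N)-1,0\}<\infty ,
$$

*and the supremum is attained. Thus part (i) of the conjecture of [7] holds over the reduced triangulations of $N$.*

*Proof.* The first inequality follows from (2.3) and (3.4). A cusped hyperbolic manifold has only finitely many Heegaard surfaces of genus two up to isotopy [10, Theorem 1.1]. Each of them determines at most two tunnels, so $\tau(N)<\infty$. A bounded non-empty set of integers has a maximum. $\square$

A genus two Heegaard surface has at most two boundary tori on each side. So if $N$ has five or more cusps, then $\tau(N)=0$ and no reduced 1-efficient triangulation of $N$ has a hard edge.

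We next let the surgery presentation vary. The *distance* $\mathrm{dist}(P)$ of a Heegaard surface $P$ of genus at least two is the distance, in the curve complex of $P$, between the sets of curves that bound disks on its two sides. We use the following theorem of Scharlemann and Tomova [14]. If $P$ and $Q$ are Heegaard surfaces of a compact orientable irreducible 3-manifold and $\mathrm{dist}(P)>2\,\mathrm{genus}(Q)$, then $Q$ is isotopic to $P$, or to a stabilization or boundary-stabilization of $P$.

**Theorem 3.5 (Vanishing for all surgery presentations).** *Let $M$ be a compact orientable 3-manifold with empty or toral boundary. Assume that $M$ has Heegaard genus at least three, or has a Heegaard surface of genus at least two and distance at least five.*

*Let $M$ be obtained from $N$ by filling any number $d\ge0$ of cusps, and let $\mathcal T$ be a reduced 1-efficient triangulation of $N$. Then $\sharp_H(\mathcal T)=0$. If all slopes are integral, then $\mathfrak F^{\rm ref}=\{\mathbf 0\}$ and the refined index equals the ordinary one.*

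*Proof.* Suppose that $\sharp_H\ge1$. By (3.4) there are two distinct full edges $e$ and $e'$. Both $\Sigma_e$ and $\Sigma_{e'}$ are genus two Heegaard surfaces of $N$.

Filling a torus of the negative boundary of a compression body gives a compression body or a handlebody. So $\Sigma_e$ is also a Heegaard surface of $M$. This excludes the first assumption.

Now let $P$ be a Heegaard surface of $M$ with genus at least two and distance at least five. By Haken's lemma $M$ is irreducible, and $N$ is irreducible because $\mathcal T$ is 1-efficient. Every stabilization or boundary-stabilization of $P$ has genus at least three. By [14], $\Sigma_e$ is therefore isotopic to $P$ in $M$.

Every compressing disk for $\Sigma_e$ in $N$ is also one in $M$. So the distance of $\Sigma_e$ in $N$ is at least five. Applying [14] in $N$ gives an isotopy that carries $\Sigma_{e'}$ to $\Sigma_e$.

Since $e$ is full, each tetrahedron has at least three vertices at cusps met by $e$. Hence every edge has an endpoint at such a cusp. In particular, $U(e')$ and $U(e)$ share a boundary torus, so the isotopy carries $U(e')$ to $U(e)$. By Lemma 2.1 the edges $e$ and $e'$ are isotopic. This contradicts the assumption that $\mathcal T$ is reduced.

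The last statement follows from (2.3). $\square$

The hypothesis of Theorem 3.5 is generic. In each genus at least two, a Heegaard splitting defined by a random walk on the mapping class group has distance at least five with probability tending to one [15].

## 4 Examples

### 4.1 $N=S^3\backslash\mathbf 5_2$

For the three-tetrahedron triangulation used in [7], the coefficients of $C_1,C_2,C_3$ in the first tetrahedron are

$$
(0,1,1),\qquad(1,1,0),\qquad(1,0,1).
$$

The sum of any two of these is a permutation of $(2,1,1)$. None of these patterns occurs in the table of Section 3.1. The only non-empty closed set is therefore $\mathcal E$, and all three edges are full.

By Lemma 3.2, all three edges are unknotting tunnels. The two refinements found in [7] are the sum-zero weights on these three tunnels, and the first inequality in (3.4) is an equality.

### 4.2 Once-punctured torus bundles

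Let $N_\varphi$ be the once-punctured torus bundle with monodromy $\varphi\in SL(2,\mathbb Z)$, where $t=|\mathrm{Tr}\,\varphi|\ge3$. It has a geometric triangulation [16], so $r_{\rm red}[N_\varphi]$ is defined.

**Proposition 4.1.** *We have $r_{\rm red}[N_\varphi]=1$ if $t=3$, and $r_{\rm red}[N_\varphi]=0$ if $t\ge4$.*

*Proof.* By a theorem of Johannson [17] (see also [18]), every tunnel of $N_\varphi$ is isotopic to an essential arc in a fiber that is disjoint from its image under $\varphi$. Such an arc corresponds to a pair of vectors $\pm s\in\mathbb Z^2$ for which $(s,\varphi s)$ is a basis. The arcs of $s$ and $\varphi s$ are isotopic in $N_\varphi$.

Let $s$ and $s'$ be two such vectors. Then $s'=\psi s$ for some $\psi\in\mathbb Z[\varphi]$. The matrix $\psi$ carries the basis $(s,\varphi s)$ to the basis $(s',\varphi s')$, so it is a unit of $\mathbb Z[\varphi]$. Hence $\tau(N_\varphi)$ is at most the index of $\pm\varphi^{\mathbb Z}$ in the unit group.

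The units are the numbers $\frac12\big(u+v\sqrt{t^2-4}\big)$ with $u^2-(t^2-4)v^2=\pm4$. The fundamental unit is the positive solution with least $v$, and then least $u$. For $v=1$ we have the solution $u=t$. Any other positive solution with $v=1$ satisfies $u^2=t^2-8$, which forces $t=3$ and $u=1$.

The index is therefore $1$ for $t\ge4$ and $2$ for $t=3$. Corollary 3.4 gives the upper bounds.

For $t=3$ the manifolds are $S^3\backslash\mathbf 4_1$ and $m003$. Each has a geometric triangulation with two tetrahedra, for which $V$ is spanned by $c_1$. By the gluing equations in [7], the coefficients of $C_1$ in each tetrahedron are $0,1,2$ in some order.

For $k\ne0$, the three coefficients of $kC_1$ in a tetrahedron are distinct. Subtracting a multiple of $\Theta_a$ cannot make two of them vanish. So there is no easy edge, and $\sharp_H=1$.

Finally, take $\mathbf v\neq\mathbf 0$. In $\mathcal I^{\mathbf 0}_{N;\rm ref}(\mathbf v)$ the classes $kC_1$ carry distinct powers of $\eta$. Each contributes a non-zero series, because the tetrahedron index is non-zero at integer arguments. So $\mathbf v$ does not decouple. $\square$

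The bundles $M_p$ with monodromy $LR^p$ have $t=p+2$. In [7] it is claimed that $r_{\rm ref}[M_p]=0$ for $p\ge2$, based on a large-level argument and on the triangulations supplied by SnapPy. Proposition 4.1 proves the vanishing for all reduced triangulations of these manifolds.

### 4.3 Torus knot complements

Let $N=S^3\backslash T_{(P,Q)}$ with coprime $P,Q\ge2$. Its tunnels were classified by Boileau, Rost and Zieschang [19] (see also [20]). Combining their count with (3.4) gives the following bounds for every reduced 1-efficient triangulation.

| Condition | $\tau(N)$ | Bound on $\sharp_H$ |
|---|---|---|
| $\lvert P-Q\rvert=1$ | $1$ | $0$ |
| $\lvert P-Q\rvert\ne1$, and $P\equiv\pm1\pmod Q$ or $Q\equiv\pm1\pmod P$ | $2$ | $1$ |
| otherwise | $3$ | $2$ |

The last column is exactly the value of $r_{\rm ref}$ predicted in [7] from the number of rank-0 superconformal factors in the infrared theory. The congruence conditions in that prediction are the ones that decide when the tunnels of a torus knot coincide.

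## 5 Discussion and Future directions

**Isotopic edges.** For a non-reduced triangulation, the kernel of $\Pi_{\mathcal T}$ consists of weights that cancel on each isotopy class of edges. If these directions always decouple, then Theorem 3.3(a) gives part (i) of the conjecture over all 1-efficient triangulations of a hyperbolic manifold. We have not proved this.

**Non-integral fillings.** In the examples of [7], a refinement from $\mathfrak F^{\rm dehn}$ in one presentation reappears as a hard edge in another. This suggests that these refinements are also weights on genus two splittings. A proof would be a step toward removing the integrality assumption in Theorem 3.5.

**The maximal refinement.** Theorem 3.3 places the refinement spaces of all reduced triangulations inside $\mathfrak F^{\rm tun}[N]$. When $\tau(N)\le1$, part (ii) for these triangulations reduces to the invariance of the ordinary index. In general it suggests two further questions: whether the refined index depends only on $\Pi_{\mathcal T}(\mathbf v)$, and which sets of tunnels can be the full edges of one triangulation.

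## A Proof of Lemma 2.1

Let $e,e'$ be cores of $U$, and let $B,B'$ be their co-core disks, placed in minimal position. Since $U$ is irreducible, the disks meet only in arcs, and their boundaries form no bigon. Cutting $U$ along $B$ gives $\partial_-U\times I$. Its top $\partial_-U\times\{1\}$ contains two copies $B_+$ and $B_-$ of $B$.

Suppose that $B\cap B'\neq\emptyset$. An outermost subdisk of $B'$ meets $\partial B'$ in an arc $\omega$ that runs from one copy, say $B_+$, to itself. The top is incompressible in $\partial_-U\times I$. So $\omega$ and an arc of $\partial B_+$ bound a disk $\delta$ in the top whose interior misses $B_+$.

As there are no bigons, $\delta$ contains $B_-$. An arc of $\partial B'$ leaving $B_-$ stays in $\delta$. It cannot return to $B_-$, since that would create a bigon, so it ends on $B_+$. Counting $\omega$ as well, there are more endpoints on $B_+$ than on $B_-$, which is impossible.

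Thus $B$ and $B'$ are disjoint, and $\partial B'$ bounds a disk in the top. This disk contains exactly one of $B_\pm$. When $\partial_-U$ is connected, this is because $B'$ is non-separating. When $\partial_-U$ is disconnected, it is because $B'$ is essential and each component of the top contains only one copy.

Hence $B'$ is parallel to $B$. We may assume that the two disks coincide and meet $e$ and $e'$ in the same point. After cutting along $B$, each core becomes a pair of vertical arcs for some product structure on $\partial_-U\times I$. Any two product structures are isotopic relative to the top [21, Lemma 3.5], so $e$ and $e'$ are isotopic. $\square$

## References

[1] T. Dimofte, D. Gaiotto and S. Gukov, *3-manifolds and 3d indices*, Adv. Theor. Math. Phys. 17 (2013).

[2] T. Dimofte, D. Gaiotto and S. Gukov, *Gauge theories labelled by three-manifolds*, Commun. Math. Phys. 325 (2014).

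[3] D. Gang and K. Yonekura, *Symmetry enhancement and closing of knots in 3d/3d correspondence*, JHEP 07 (2018) 145.

[4] S. Garoufalidis, C. D. Hodgson, J. H. Rubinstein and H. Segerman, *1-efficient triangulations and the index of a cusped hyperbolic 3-manifold*, Geom. Topol. 19 (2015).

[5] S. Garoufalidis, C. D. Hodgson, N. R. Hoffman and J. H. Rubinstein, *The 3D-index and normal surfaces*, Illinois J. Math. 60 (2016).

[6] D. Celoria, C. D. Hodgson and J. H. Rubinstein, *The 3D index and Dehn filling*, arXiv:2509.09886.

[7] D. Gang, K. Jeong, T. Kim and S. Lee, *Refined 3D index*, arXiv:2604.17449.

[8] W. Jaco and J. H. Rubinstein, *0-efficient triangulations of 3-manifolds*, J. Differential Geom. 65 (2003).

[9] S. Matveev, *Algorithmic Topology and Classification of 3-Manifolds*, Springer, 2003.

[10] M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. 8 (2008).

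[11] C. D. Hodgson, J. H. Rubinstein, H. Segerman and S. Tillmann, *Triangulations of 3-manifolds with essential edges*, Ann. Fac. Sci. Toulouse Math. 24 (2015).

[12] C. D. Hodgson, J. H. Rubinstein and H. Segerman, *Triangulations of hyperbolic 3-manifolds admitting strict angle structures*, J. Topol. 5 (2012).

[13] W. D. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).

[14] M. Scharlemann and M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).

[15] J. Maher, *Random Heegaard splittings*, J. Topol. 3 (2010).

[16] F. Guéritaud, with an appendix by D. Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. 10 (2006).

[17] K. Johannson, *Topology and Combinatorics of 3-Manifolds*, Lecture Notes in Math. 1599, Springer, 1995.

[18] M. Sakuma, *Unknotting tunnels and canonical decompositions of punctured torus bundles over a circle*, RIMS Kôkyûroku 967 (1996).

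[19] M. Boileau, M. Rost and H. Zieschang, *On Heegaard decompositions of torus knot exteriors and related Seifert fibre spaces*, Math. Ann. 279 (1988).

[20] S. Cho and D. McCullough, *Cabling sequences of tunnels of torus knots*, Algebr. Geom. Topol. 9 (2009).

[21] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
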